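\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\omin}{\otimes_{\min}}
\newcommand{\oc}{\otimes_{c}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Short Proofs for Expectation and Lifting Properties of Operator Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kavruk proved that Kirchberg's conjecture is equivalent both to the double commutant expectation property (DCEP) of the five dimensional operator system $\cl S_2$ and to the equality $\cl S_2\omin\cl S_2=\cl S_2\oc\cl S_2$. We give a short proof that uses only Arveson's extension theorem, multiplicative domains and the unitary dilation of a contraction. It shows that an arbitrary operator system $\cl S$ has DCEP if and only if $\cl S\omin\cl S_2=\cl S\oc\cl S_2$, which answers a question of Kavruk.

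We also give short proofs of the two other principal results of the same paper: the duality between exactness and the lifting property, and the three dimensional form of the Smith--Ward problem. Both rest on the observation that a self-adjoint linear lift of a liftable map becomes completely positive when one adds a faithful state times a single positive element of the ideal.
\end{abstract}
\maketitle

Expectation and lifting properties of operator systems can be expressed as equalities between tensor products \cite{KPTT}. Using that theory, Kavruk \cite{K} reduced two well known problems to operator systems of dimension five and three. The purpose of this paper is to prove his reductions directly from the definitions. Both problems have since been answered in the negative, Kirchberg's in \cite{JNVWY} and that of Smith and Ward in \cite{S} (see also \cite{H2}). We make no use of these answers.

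\medskip

Section 1 collects the definitions and the classical facts that we quote. Section 2 concerns the operator system $\cl S_n$ spanned by the unit, the generators $g_1,\dots,g_n$ and their adjoints in the full free group C*-algebra $C^*(\bb F_n)$. Our main objective is the following result \cite[Theorems 0.1 and 5.10]{K}.

\begin{theorem}[Kavruk]\label{main}
The following are equivalent:
\begin{enumerate}
\item Kirchberg's conjecture holds, that is, $C^*(\bb F_\infty)$ has the weak expectation property (WEP).
\item The operator system $\cl S_2$ has DCEP.
\item $\cl S_2\omin\cl S_2=\cl S_2\oc\cl S_2$.
\end{enumerate}
\end{theorem}

The proof in \cite{K} depends on the characterizations of DCEP and of local lifting by enveloping tensor products, on Kirchberg's tensor criterion for WEP \cite{Ki}, and on a completely positive retraction of $C^*(\bb F_2)$ onto $C^*(\bb F_\infty)$. The closest later treatments, \cite[Section 4]{FKP} and \cite{FKPT}, also pass through Kirchberg's criterion and such a retraction. We need none of these. We store a sequence of unitaries in a diagonal operator and a shift, and apply the extension theorem to that pair. This produces the required expectation at once, with no passage through maximal C*-tensor products. The argument works for any operator system in the first factor, and so answers \cite[Question 10.8]{K}. We have not found that answer in the literature.

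\medskip

In Section 3 we turn to the duality theorem \cite[Theorem 6.6]{K}.

\begin{theorem}[Kavruk]\label{dual}
Let $\cl E$ be a finite dimensional operator system. Then $\cl E$ has the lifting property precisely when $\cl E^d$ is exact, and $\cl E$ is exact precisely when $\cl E^d$ has the lifting property.
\end{theorem}

The difficulty is to turn approximate lifts into a true one. In \cite{K} this is done by quoting a proximinality theorem \cite[Corollary 5.15]{KPTT}, and the standard route to such statements goes through quasicentral approximate units \cite{A2}. We replace it by the order estimate of Lemma \ref{dominate}, which gives a formula for the lift.

\medskip

Section 4 deduces the remaining result, \cite[Theorems 0.2 and 11.5]{K}.

\begin{theorem}[Kavruk]\label{swp}
The following are equivalent:
\begin{enumerate}
\item The Smith--Ward problem has a positive solution.
\item All operator systems of dimension three have the lifting property.
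\item All operator systems of dimension three are exact.
\end{enumerate}
\end{theorem}

Here one must know that lifting can be tested in the Calkin algebra. Kavruk obtains this from a norm formula of Ozawa, a comparison of operator space and operator system quotients, and two applications of duality. We obtain it by compressing a single linear lift.

\section{Preliminaries}

In this section we fix notation. C*-algebras are unital, and ideals are proper, closed and two-sided. We abbreviate (unital) completely positive to (u)cp. Besides the basic properties of the minimal tensor product and of duals, we use three classical facts.

\begin{itemize}
\item[(A)] A cp map from an operator subsystem of a C*-algebra $\cl A$ into $B(K)$ has a cp extension to $\cl A$ \cite{A1}.
\item[(M)] If $\Phi$ is a ucp map between C*-algebras and both $u$ and $\Phi(u)$ are unitary, then $\Phi(ua)=\Phi(u)\Phi(a)$ and $\Phi(au)=\Phi(a)\Phi(u)$ for all $a$ \cite{C}. So a ucp map that agrees with a unital $*$-homomorphism on some unitaries agrees with it on the C*-algebra they generate.
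\item[(H)] Given contractions $t_j$ in a C*-algebra $\cl B$, there is a ucp map $C^*(\bb F_n)\to\cl B$ with $g_j\mapsto t_j$, where $n\le\infty$. Indeed, send $g_j$ to Halmos's unitary
\[
\begin{pmatrix} t_j&(1-t_jt_j^*)^{1/2}\\ (1-t_j^*t_j)^{1/2}&-t_j^*\end{pmatrix}\in M_2(\cl B)
\]
and take the upper left corner.
\end{itemize}

\subsection{Tensor Products and Expectations}
The minimal tensor product is the spatial one. By the definition of the commuting tensor product, $\cl S\omin\cl T=\cl S\oc\cl T$ means that the map $\varphi\cdot\psi:s\otimes t\mapsto\varphi(s)\psi(t)$ is cp on $\cl S\omin\cl T$ whenever $\varphi$ and $\psi$ are ucp maps into some $B(K)$ with commuting ranges.

An operator system $\cl S$ has \emph{DCEP} if each unital complete order embedding $i:\cl S\to B(K)$ extends to a ucp map from the injective envelope $I(\cl S)$ into $i(\cl S)''$. A C*-algebra $\cl A$ has \emph{WEP} if the inclusion $\cl A\subset\cl A^{**}$ extends to a ucp map $I(\cl A)\to\cl A^{**}$. If $\cl S\subset B(H)$, injectivity gives ucp maps in both directions between $I(\cl S)$ and $B(H)$ that fix $\cl S$. So $B(H)$ can replace the injective envelope in both definitions. The following reformulation is well known.

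\begin{lemma}\label{extend}
An operator system $\cl S\subset B(H)$ has DCEP if and only if every ucp map $\varphi$ from $\cl S$ into a von Neumann algebra $\cl M$ extends to a ucp map $B(H)\to\cl M$. For a C*-algebra, this is also equivalent to WEP.
\end{lemma}

\begin{proof}
The extension property contains DCEP and WEP as special cases. If $\cl S$ has DCEP, apply it to $s\mapsto s\oplus\varphi(s)\in B(H)\oplus\cl M$ and keep the second coordinate. If $\cl S$ is a C*-algebra with WEP, compose the map $B(H)\to\cl S^{**}$ with the normal ucp extension $\cl S^{**}\to\cl M$ of $\varphi$.
\end{proof}

An operator system has the \emph{local lifting property} (LLP) if every ucp map from it into a quotient $\cl A/I$ has a ucp lift to $\cl A$ on each finite dimensional subsystem. In finite dimensions this is called the \emph{lifting property}.

\subsection{Duality}
Let $\cl E$ be a finite dimensional operator system with a faithful state $\delta$. The dual $\cl E^d$ is an operator system with unit $\delta$, and $\cl E^{dd}=\cl E$ \cite[Section 4]{CE}. Fix a self-adjoint basis $(s_i)$ of $\cl E$ containing $1$, with dual basis $(f_i)$. Linear maps $L$ from $\cl E$ to a C*-algebra $\cl A$ correspond bijectively to tensors
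\[
x_L=\sum_i f_i\otimes L(s_i)\in\cl E^d\otimes\cl A .
\]
Self-adjoint maps correspond to self-adjoint tensors, and $s\mapsto\delta(s)a$ corresponds to $1\otimes a$. We write $L+\ep\delta$ for $s\mapsto L(s)+\ep\delta(s)1$. Then
\begin{equation}\label{choi}
L\text{ is cp}\iff x_L\ge0\text{ in }\cl E^d\omin\cl A .
\end{equation}
Indeed, $x_L\geq 0$ if and only if $(\gamma\otimes\id)(x_L)\ge0$ for all cp maps $\gamma:\cl E^d\to M_m$ and all $m$. Since $\cl E^{dd}=\cl E$, these maps are the evaluations at elements $s\in M_m(\cl E)^+$, and for such an evaluation $(\gamma\otimes\id)(x_L)=L^{(m)}(s)$.

A finite dimensional operator system $\cl F$ is \emph{exact} if the ucp bijection
\[
(\cl F\omin\cl A)/(\cl F\otimes I)\longrightarrow\cl F\omin(\cl A/I)
\]
is a complete order isomorphism for every $\cl A$ and $I$. Since $\cl A$ may be replaced by $M_m(\cl A)$, only the first matrix level needs checking. By definition, the coset of $x$ is positive on the left when for each $\ep>0$ there is $y\in\cl F\otimes I$ with $x+y+\ep1\ge0$.

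Call a cp map $\varphi:\cl E\to\cl A/I$ \emph{nearly liftable} if $\varphi+\ep\delta$ has a cp lift for every $\ep>0$. By \eqref{choi}, the definition of exactness for $\cl F=\cl E^d$ reads
\begin{equation}\label{near}
\cl E^d\text{ is exact}\iff\text{all cp maps from $\cl E$ into quotients are nearly liftable.}
\end{equation}

\section{DCEP and Kirchberg's Conjecture}

In this section we prove Theorem \ref{main}. Any finite $n\ge2$ can be used in place of $2$ at no extra cost, so we fix such an $n$.

We begin with a form of the multivariable Ando theorem of \cite{FKP}. Its proof is the computation behind Farenick and Paulsen's description of $\cl S_n^d$ \cite{FP}; see also \cite[Lemma 2.5]{DPR}.

\begin{lemma}[Farenick, Kavruk, Paulsen]\label{ando}
Suppose that
\[
x=a_0\otimes1+\sum_{j=1}^n(a_j\otimes g_j+a_j^*\otimes g_j^*)
\]
is positive in $B(H)\omin\cl S_n$. Then there are $p_j,q_j\in B(H)$ with
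\[
\begin{pmatrix}p_j&a_j\\a_j^*&q_j\end{pmatrix}\ge0\quad(1\le j\le n),\qquad\sum_{j=1}^n(p_j+q_j)=a_0 .
\]
\end{lemma}

\begin{proof}
Let $e^j_{kl}$ be the matrix units of the $j$th summand of $M_2\oplus\dots\oplus M_2$. On the span $\cl U$ of $1$ and all the $e^j_{12},e^j_{21}$, define $\theta(1)=a_0$, $\theta(e^j_{12})=a_j$ and $\theta(e^j_{21})=a_j^*$. To see that $\theta$ is cp, take a positive element
\[
t=1\otimes r_0+\sum_j(e^j_{12}\otimes r_j+e^j_{21}\otimes r_j^*)\in\cl U\otimes M_m .
\]
By adding $\ep1$ to $r_0$ and conjugating by the inverse square root of the result, we reduce to the case $r_0=1$. Then each $r_j$ is a contraction, so (H) gives a ucp map $\gamma:\cl S_n\to M_m$ with $\gamma(g_j)=r_j$. Hence $(\theta\otimes\id)(t)=(\id\otimes\gamma)(x)\ge0$.

Extend $\theta$ to the whole direct sum by (A), and put $p_j=\theta(e^j_{11})$ and $q_j=\theta(e^j_{22})$. The required matrix is the image of the positive matrix $(e^j_{kl})_{k,l}$.
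\end{proof}

Given unitaries $(u_k)_{k\in\bb Z}$ on $K$, define unitaries $D$ and $R$ on $\ell^2(\bb Z,K)$ by
\[
(D\xi)(m)=u_m\xi(m),\qquad(R\xi)(m)=\xi(m+1).
\]
Let $\sigma$ be the representation of $C^*(\bb F_n)$ that sends $g_1$ to $D$, $g_2$ to $R$ and any other generator to $1$. Write $X_{00}\in B(K)$ for the $(0,0)$ entry of an operator $X$ on $\ell^2(\bb Z,K)$. We need only one property:
\begin{equation}\label{shift}
\sigma(g_2^kg_1g_2^{-k})=R^kDR^{-k}\text{ is diagonal, with $(0,0)$ entry }u_k .
\end{equation}
This is an induced representation written in coordinates. A finite matrix encoding of unitaries is used for a related purpose in \cite{H1}. Following (A) by (M), as we do below, is a device of Lance \cite{L}, and applying it to unitary generators is due to Pisier \cite{Pi}.

\begin{theorem}\label{detect}
The following are equivalent for an operator system $\cl S\subset B(H)$:
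\begin{enumerate}
\item $\cl S$ has DCEP.
\item $\cl S\omin\cl S_n=\cl S\oc\cl S_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). Let $\varphi:\cl S\to B(K)$ and $\psi:\cl S_n\to B(K)$ be ucp maps with commuting ranges, and put $v_j=\psi(g_j)$. By Lemma \ref{extend}, $\varphi$ extends to a ucp map $\Phi:B(H)\to\psi(\cl S_n)'$. Let $x\ge0$ in $\cl S\omin\cl S_n$, and take $a_j,p_j,q_j$ as in Lemma \ref{ando}. The contraction $v_j$ commutes with $\Phi(q_j)\ge0$, so $v_j^*\Phi(q_j)v_j\le\Phi(q_j)$. Therefore
\[
0\le\begin{pmatrix}1&v_j^*\end{pmatrix}
\begin{pmatrix}\Phi(p_j)&\Phi(a_j)\\\Phi(a_j)^*&\Phi(q_j)\end{pmatrix}
\begin{pmatrix}1\\v_j\end{pmatrix}
\le\Phi(p_j+q_j)+\varphi(a_j)v_j+\varphi(a_j)^*v_j^* .
\]
Summing over $j$ gives $(\varphi\cdot\psi)(x)\ge0$. The same argument with $M_m(\cl S)$, $\Phi^{(m)}$ and $1_m\otimes v_j$ gives complete positivity.

(2) $\Rightarrow$ (1). Let $\cl M\subset B(K)$ be a von Neumann algebra and let $\varphi:\cl S\to\cl M$ be ucp. Take a nonempty finite set $F$ of unitaries in $\cl M'$, list it with repetitions as $(u_k)_{k\in\bb Z}$, and form $D,R,\sigma$. Let $\varphi_\infty(s)$ act on $\ell^2(\bb Z,K)$ as $\varphi(s)$ in every coordinate. The ranges of $\varphi_\infty$ and $\sigma$ commute. By (2) and (A), the map $\varphi_\infty\cdot\sigma$ on $\cl S\omin\cl S_n$ extends to a ucp map
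\[
\Psi:B(H)\omin C^*(\bb F_n)\to B(\ell^2(\bb Z,K)).
\]
Since $\Psi(1\otimes g_1)=D$ and $\Psi(1\otimes g_2)=R$, (M) shows that each $\Psi(b\otimes1)$ commutes with $D$ and $R$. By \eqref{shift}, $\Phi_F(b)=\Psi(b\otimes1)_{00}$ commutes with every $u_k$. Thus $\Phi_F$ is a ucp extension of $\varphi$ whose range commutes with $F$. As $F$ increases, any point-weak* cluster point of $(\Phi_F)$ is a ucp extension with range in $\cl M''=\cl M$. Now apply Lemma \ref{extend}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove it with $\cl S_n$ in place of $\cl S_2$. The equivalence of (2) and (3) is Theorem \ref{detect} for $\cl S=\cl S_n$.

(1) $\Rightarrow$ (2). Regard $\cl S_n\subset C^*(\bb F_\infty)\subset B(H)$. A ucp map from $\cl S_n$ into a von Neumann algebra $\cl M$ sends the generators to contractions. It therefore extends, with values in $\cl M$, to $C^*(\bb F_\infty)$ by (H) and then to $B(H)$ by Lemma \ref{extend}. So $\cl S_n$ has DCEP.

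(2) $\Rightarrow$ (1). Let $\cl A=C^*(\bb F_\infty)\subset\cl A^{**}\subset B(K)$ be the universal representation. Index the generators of $\cl A$ as $(u_k)_{k\in\bb Z}$ and form $\sigma$. Its range lies in the von Neumann algebra $\cl N$ of operators on $\ell^2(\bb Z,K)$ with all entries in $\cl A^{**}$. Represent $C^*(\bb F_n)\subset B(H)$. By Lemma \ref{extend}, $\sigma|_{\cl S_n}$ extends to a ucp map $\Phi:B(H)\to\cl N$, and by (M), $\Phi=\sigma$ on $C^*(\bb F_n)$.

By (A), the $*$-homomorphism $\cl A\to B(H)$ given by $u_k\mapsto g_2^kg_1g_2^{-k}$ extends to a ucp map $\Lambda:B(K)\to B(H)$. The ucp map
\[
B(K)\to\cl A^{**},\qquad b\mapsto\Phi(\Lambda(b))_{00},
\]
fixes every $u_k$ by \eqref{shift}, and so fixes $\cl A$ by (M). Hence $\cl A$ has WEP.
\end{proof}

This finishes the proof of the main theorem. Kirchberg's conjecture is also often stated as ``LLP implies WEP''. For completeness we connect it with that form and recover the remaining condition of \cite[Theorem 5.10]{K}; compare \cite[Theorems 9.1 and 9.4]{KPTT}. Only here do we quote a theorem of Kirchberg, namely that $C^*(\bb F_\infty)$ has LLP \cite{Ki}.

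\begin{corollary}
The conditions of Theorem \ref{main} are equivalent to each of the following:
\begin{enumerate}
\item[(4)] The lifting property implies DCEP for finite dimensional operator systems.
\item[(5)] LLP implies WEP for C*-algebras.
\end{enumerate}
\end{corollary}

\begin{proof}
Contractions in a quotient lift to contractions, so $\cl S_2$ has the lifting property by (H). Thus (4) implies (2). Also (5) implies (1), by the theorem just quoted.

Assume (1). Let $\cl S\subset B(H)$ have LLP and let $\varphi:\cl S\to\cl M$ be a ucp map into a von Neumann algebra. Choose a free group $\bb F$ and a surjective $*$-homomorphism $\pi:C^*(\bb F)\to\cl M$. On a finite dimensional subsystem $\cl E$, the map $\varphi$ has a ucp lift $\psi$. Its range lies in the subalgebra generated by countably many of the generators, which is a copy $\cl A\subset B(K)$ of $C^*(\bb F_\infty)$. Extend $\psi$ to a map $B(H)\to B(K)$ by (A), and extend $\pi|_{\cl A}$ to a map $B(K)\to\cl M$ by Lemma \ref{extend}. The composition is ucp and agrees with $\varphi$ on $\cl E$. A point-weak* cluster point, as $\cl E$ increases, extends $\varphi$. Lemma \ref{extend} now gives (4) and (5).
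\end{proof}

\section{Exactness and the Lifting Property}

In this section $\cl E$ is a finite dimensional operator system with a faithful state $\delta$. We start with the estimate that replaces proximinality. The successive approximation in its proof is familiar from Cohen's factorization theorem.

\begin{lemma}\label{dominate}
Let $\cl C$ and $\cl A$ be C*-algebras, let $I$ be an ideal of $\cl A$, and let $J$ be the closure of $\cl C\otimes I$ in $\cl C\omin\cl A$. For each self-adjoint $y\in J$ there is a positive $k\in I$ with $y\le1\otimes k$.
\end{lemma}

\begin{proof}
If $e$ runs through an approximate unit of $I$, then $(1\otimes e)z(1\otimes e)\to z$ for all $z\in J$. So, starting from $y_0=y$, we can choose positive contractions $e_m\in I$ such that $y_{m+1}=y_m-(1\otimes e_m)y_m(1\otimes e_m)$ has norm at most $2^{-m}$. Then
\[
y=\sum_{m\ge0}(1\otimes e_m)y_m(1\otimes e_m)\le1\otimes\sum_{m\ge0}\|y_m\|e_m^2 .\qedhere
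\]
\end{proof}

\begin{proposition}\label{lift}
For a fixed C*-algebra $\cl A$ and ideal $I$, the following are equivalent:
\begin{enumerate}
\item Every ucp map $\cl E\to\cl A/I$ has a ucp lift.
\item Every ucp map $\cl E\to\cl A/I$ has a cp lift.
\item Every cp map $\cl E\to\cl A/I$ is nearly liftable.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (1) implies (2). For (2) $\Rightarrow$ (3) we normalize as in \cite[Lemma 6.5]{K}. Let $\varphi$ be cp, let $\ep>0$, and put $b=(\varphi(1)+\ep1)^{1/2}$. The ucp map $b^{-1}(\varphi+\ep\delta)b^{-1}$ has a cp lift $\psi$. If $a$ is a self-adjoint lift of $b$, then $a\psi a$ is a cp lift of $\varphi+\ep\delta$.

(3) $\Rightarrow$ (1). Let $\varphi$ be ucp. By lifting the images of the basis elements, choose a unital self-adjoint linear lift $L$. Embed $\cl E^d$ in a C*-algebra $\cl C$ and take $J$ as in Lemma \ref{dominate}. A cp lift of $\varphi+\ep\delta$ differs from $L+\ep\delta$ by a map into $I$. So by \eqref{choi}, $x_L+\ep1$ has positive image in the C*-algebra $(\cl C\omin\cl A)/J$ for every $\ep>0$. Then $x_L$ has positive image too, which means that its negative part $(x_L)_-$ lies in $J$. Lemma \ref{dominate} gives a positive $k\in I$ with
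\[
x_L+1\otimes k\ge x_L+(x_L)_-\ge0 .
\]
By \eqref{choi} again,
\[
s\mapsto(1+k)^{-1/2}\big(L(s)+\delta(s)k\big)(1+k)^{-1/2}
\]
is cp. It is unital, and it lifts $\varphi$ because $k\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
The first assertion is Proposition \ref{lift} combined with \eqref{near}. For the second, apply the first to $\cl E^d$ and use $\cl E^{dd}=\cl E$.
\end{proof}

Write $\bb B=B(\ell^2)$ and let $\bb K$ be the ideal of compact operators. The next statement is \cite[Proposition 7.4]{K}. The idea of a block diagonal map carrying $I$ into $\bb K$ is Ozawa's (see \cite[Proposition 7.1]{K} and \cite[Proposition 3.13]{O}). A related argument with matrix ranges appears in \cite[Section 3]{PP}.

\begin{proposition}\label{calkin}
If every ucp map $\cl E\to\bb B/\bb K$ has a ucp lift, then $\cl E$ has the lifting property.
\end{proposition}

\begin{proof}
Suppose not. By Proposition \ref{lift} there are a cp map $\varphi:\cl E\to\cl A/I$ and $\ep>0$ such that $\varphi+2\ep\delta$ has no cp lift. Let $L$ be a self-adjoint linear lift of $\varphi$. Replace $\cl A$ by $C^*(1,L(\cl E))$, and $I$ by its intersection with this algebra. Then $\cl A$ is separable and $I$ has a sequential approximate unit $(e_m)$. Represent $\cl A\subset B(H)$.

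The map $(1-e_m)L(\cdot)(1-e_m)+2\ep\delta$ lifts $\varphi+2\ep\delta$, so it is not cp. Neither is its compression to a suitable finite dimensional subspace $H_m\subset H$. Let $\theta_m(a)$ be the compression of $(1-e_m)a(1-e_m)$ to $H_m$. Then
\begin{equation}\label{bad}
x_{\theta_mL}+2\ep1\not\ge0\quad\text{for every }m .
\end{equation}

Identify $\bigoplus_mH_m$ with $\ell^2$. The cp map $\theta=\bigoplus_m\theta_m$ carries $I$ into $\bb K$, since $\|\theta_m(a)\|\to0$ for $a\in I$. It therefore induces a cp map $\dot\theta:\cl A/I\to\bb B/\bb K$, and $\theta L$ lifts $\dot\theta\varphi$. By the hypothesis and Proposition \ref{lift}, there is a self-adjoint map $Z:\cl E\to\bb K$ such that $\theta L+\ep\delta+Z$ is cp. If $Z_m$ is the compression of $Z$ to the $m$th block, then
\[
x_{\theta_mL}+\ep1+x_{Z_m}\ge0 .
\]
The finitely many operators $Z(s_i)$ are compact, so $\|x_{Z_m}\|\to0$. This contradicts \eqref{bad}.
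\end{proof}

\section{Matricial Ranges and the Smith--Ward Problem}

For an element $s$ of an operator system, let $w_m(s)$ be the set of its images under ucp maps into $M_m$. By (A), this set does not depend on the ambient operator system. Also $w_m(\varphi(s))\subset w_m(s)$ for every ucp map $\varphi$. The Smith--Ward problem \cite{SW} asks whether every $z\in\bb B/\bb K$ has a preimage $T\in\bb B$ with $w_m(T)=w_m(z)$ for all $m$. Its translation into a lifting problem, which we repeat below, is due to Paulsen \cite{Pa}.

\begin{proof}[Proof of Theorem \ref{swp}]
Duality preserves dimension, so (2) and (3) are equivalent by Theorem \ref{dual}.

(2) $\Rightarrow$ (1). Let $z\in\bb B/\bb K$, and let $\cl E=\operatorname{span}\{1,z,z^*\}$ have dimension $d\le3$. By (2), the coordinate projection $\cl E\oplus\bb C^{3-d}\to\cl E\subset\bb B/\bb K$ has a ucp lift. Composing it with $s\mapsto(s,\delta(s)1)$ gives a ucp lift $\psi$ of the inclusion of $\cl E$. Put $T=\psi(z)$. Each of $T$ and $z$ is a ucp image of the other, so their matricial ranges agree.

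(1) $\Rightarrow$ (2). A three dimensional operator system $\cl E$ has a basis of the form $1,s,s^*$. Let $\varphi:\cl E\to\bb B/\bb K$ be ucp. By (1), $\varphi(s)$ has a preimage $T$ with $w_m(T)=w_m(\varphi(s))\subset w_m(s)$ for all $m$. Let $\psi$ be the linear lift of $\varphi$ that sends $1,s,s^*$ to $1,T,T^*$. The compression of $\psi$ to any $m$-dimensional subspace sends $s$ into $w_m(T)\subset w_m(s)$, so it agrees on the basis with a ucp map $\cl E\to M_m$. Hence $\psi$ is ucp. By Proposition \ref{calkin}, $\cl E$ has the lifting property.
\end{proof}

\end{document}
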